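# A short proof of the Bodmann–Hammen error bound for phase retrieval from 6d − 3 measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodmann and Hammen proved that a complex polynomial of degree less than $d$ can be recovered, with an explicit error bound, from $6d-3$ noisy intensity measurements. We give a short, self-contained proof. The reconstruction is a least singular vector of one matrix that depends linearly on the data. Its analysis consists of a minimum modulus estimate and a telescoping sum. The proof also removes the assumption that the noise is small, and it lowers the constant from $\exp(\Omega(d^3\log d))$ to $\exp(O(d))$. An example shows that exponential growth is unavoidable.

## 1. Introduction

Let $d\ge2$ and $n=d-1$, and let $\mathcal P_d$ be the space of complex polynomials of degree at most $n$. We write $\|f\|$ for the $L^2$ norm with respect to normalized arc length on the unit circle $\mathbb T$. It equals the Euclidean norm of the coefficients of $f$. Put
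$$
\omega=e^{2\pi i/(2d-1)},\qquad \nu=e^{2\pi i/d},\qquad f_\nu(z)=f(\nu z),\qquad \rho(p,q)=\min_{|c|=1}\|p-cq\|.
$$
The measurements of $p\in\mathcal P_d$ come in three blocks:
$$
\mathcal A(p)_j=\begin{cases}
|p(\omega^j)|^2, & 1\le j\le 2d-1,\\
|p(\omega^j)-p(\nu\omega^j)|^2, & 2d\le j\le 4d-2,\\
|p(\omega^j)-ip(\nu\omega^j)|^2, & 4d-1\le j\le 6d-3.
\end{cases}
$$
We observe $y=\mathcal A(p)+\xi$ with $\xi\in\mathbb R^{6d-3}$, and we write $\varepsilon=\max_j|\xi_j|$.

### Previous results

**Theorem A** (Bodmann and Hammen [1, Theorem 1.1]). *Let $0<\alpha<1$ and*
$$
\sigma=\sin\frac{2\pi}{(d-1)d^2},\qquad
\beta=\frac{\sigma^{d(d-1)/2}\left(\frac{d-1}{2d}\right)^d\frac{2}{d-1}}{\prod_{k=1}^{d-1}(\sigma^k+1)}.
$$
*If $p\ne0$ and $\varepsilon\le\alpha\beta^2\|p\|^2/(2d-1)$, then one can construct from $y$ a polynomial $\tilde p\in\mathcal P_d$ with $\rho(p,\tilde p)\le B\varepsilon/\|p\|$, where*
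$$
B=d(2d-1)\left(\frac{(2+\sqrt2)\sqrt d}{\beta^2(1-\alpha)}\cdot\frac{C^d-1-d(C-1)}{(C-1)^2}
+\frac{d^{1/4}}{2\beta\sqrt{1-\alpha}}\cdot\frac{C^d-1}{C-1}\right),
$$
$$
C=\frac{(1+\sqrt2)(2d-1)\varepsilon+d\|p\|^2}{\beta^2(1-\alpha)\|p\|^2}.
$$

The proof in [1] interpolates the data and searches $\mathbb T$ for an orbit $\{\nu^jz_0\}$ on which $|p|$ is bounded below. The existence of this orbit takes three lemmas. They locate a dominant coefficient, separate the orbit from the zeros of all truncations of $p$, and run an induction over those truncations. A second induction then follows the error through $d-1$ successive divisions by noisy quantities. I know of no simpler proof, and of no better explicit constant for these measurements. See also Hammen's thesis [2] on this subject.

Related results do not give Theorem A. Candès, Eldar, Strohmer and Voroninski [3] used three intensity patterns of the same kind to recover signals whose discrete Fourier transform does not vanish. Balan and Zou [4] showed that every frame with an injective measurement map admits a Lipschitz reconstruction, but their constant depends on a lower Lipschitz bound that must be supplied separately. Kech [5] proved stable recovery from $5d-6$ different measurements, with a constant that is not explicit.

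### What is new

We prove the following stronger statement by a much shorter argument.

**Theorem 1.** *For every nonzero $p\in\mathcal P_d$ and every $\xi\in\mathbb R^{6d-3}$, the polynomial $\tilde p$ constructed from $y$ in Section 2 satisfies*
$$
\rho(p,\tilde p)\le K_d\,\frac{\varepsilon}{\|p\|},\qquad K_d=3d(d-1)\,6^{4(d-1)}.
$$

Section 3 contains the whole proof. Section 4 checks that $K_d\le B/d$ for every $d\ge2$, so Theorem A follows with its stated constant. Section 5, which is not needed for Theorem A, shows that no reconstruction has a subexponential constant.

There are two simplifications.

1. **We never divide by noisy data.** The data define a linear operator that annihilates $p$ when there is no noise. The noise is then handled by the triangle inequality. There is no search for an orbit, no error recursion and no smallness condition.
2. **We leave the unit circle.** On a suitable circle $|z|=r\le1$, the polynomial is bounded below everywhere. This replaces the three lemmas on truncations. The radius $r$ appears only in the analysis.

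### Credit for the ingredients

The interpolation and polarization step is from [1]. Our operator is a global version of the "kernel method" of [1], which works on one selected orbit and whose error bound is derived there from the recursion described above.

Least singular vectors of similar Sylvester-type matrices are standard in blind channel identification [6] and have been used in phase retrieval [7, 8]. Those methods recover two coprime polynomials, whereas $p$ and $p_\nu$ may have common zeros. Showing that a quotient of two solutions is periodic is a familiar device in uniqueness proofs, for example in [9]. Lemma 3 is a quantitative form of it.

Lemma 2 is a minimum modulus estimate of classical type. Its proof rotates the zeros onto a ray (see [10, Chapter 3]) and applies Bernstein's argument for the growth of a polynomial off an interval.

No result from these references is assumed. Apart from the maximum principle, we use two elementary facts.

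* **Cauchy–Schwarz.** A polynomial $f$ of degree less than $N$ satisfies $|f(z)|\le\sqrt N\,\|f\|$ for $|z|\le1$.
* **Discrete Parseval.** If $f$ is a linear combination of $N$ consecutive integer powers of $z$, then the mean of $|f|^2$ over the $N$th roots of unity is $\|f\|^2$.

## 2. The reconstruction

In each block, $\omega^j$ runs through all $(2d-1)$st roots of unity. Let $F,U,V$ be the unique linear combinations of $z^{-n},\dots,z^n$ that take the value $y_j$ at $\omega^j$ for $j$ in the first, second and third block, respectively. Define
$$
G=\tfrac12\big((1-i)(F+F_\nu)-U+iV\big),\qquad Sf=Ff_\nu-Gf\quad(f\in\mathcal P_d).
$$
In the monomial bases, $S$ is a $(3d-2)\times d$ matrix.

> **Reconstruction.** Let $q\in\mathcal P_d$ be any unit vector minimizing $\|Sq\|$. Let $\mu$ be the mean of $y_1,\dots,y_{2d-1}$, and put $s=\sqrt{\max(\mu,0)}$. Output $\tilde p=sq$.

Let $T$ be the operator $S$ obtained when $\xi=0$. In that case, on $\mathbb T$,
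$$
F=|p|^2,\qquad U=|p-p_\nu|^2,\qquad V=|p-ip_\nu|^2.
$$
Expanding the squares gives $G=\bar p\,p_\nu$. Hence
$$
Tf=\bar p\,(pf_\nu-p_\nu f)\quad\text{on }\mathbb T,\qquad\text{and in particular}\quad Tp=0. \tag{1}
$$

By discrete Parseval, the noise changes each of $F,U,V$ by at most $\varepsilon$ in norm. It therefore changes $G$ by at most $(1+\sqrt2)\varepsilon$. Since $|f|\le\sqrt d\,\|f\|$ on $\mathbb T$, we obtain
$$
\|Sf-Tf\|\le\delta\|f\|\quad(f\in\mathcal P_d),\qquad \delta=(2+\sqrt2)\sqrt d\,\varepsilon. \tag{2}
$$

## 3. Proof of Theorem 1

**Lemma 2.** *Let $m\ge1$, and let $f$ be a polynomial of degree at most $m$ that is a product of polynomials of norm $1$. Then there is $r\in(0,1]$ such that $|f(z)|\ge6^{-m}$ whenever $|z|=r$.*

*Proof.* Write $f(z)=c\prod_k(z-a_k)$ and put $g(x)=|c|\prod_k(x-|a_k|)$. Then
$$
|f(z)|\ge\big|g(|z|)\big|,\qquad |g(-1)|=|c|\prod_k(1+|a_k|)\ge1.
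$$
The last inequality holds because $|c|\prod_k(1+|a_k|)$ is at least the product of the maxima on $\mathbb T$ of the moduli of the given factors, and each maximum is at least $1$.

The map $w\mapsto(1+w)^2/(4w)$ sends $e^{i\theta}$ to $\cos^2(\theta/2)\in[0,1]$. It sends $w_0=2\sqrt2-3$ to $-1$, and $\frac16<|w_0|<1$. The maximum principle for the polynomial $w^mg\big((1+w)^2/(4w)\big)$ gives
$$
\max_{[0,1]}|g|\ge|w_0|^m|g(-1)|>6^{-m}.
$$
By continuity, $|g(r)|\ge6^{-m}$ for some $r\in(0,1]$. ∎

**Lemma 3.** *If $\|p\|=1$, then every $q\in\mathcal P_d$ satisfies*
$$
\operatorname{dist}(q,\mathbb Cp)\le n\sqrt{3n}\;6^{4n-1}\,\|Tq\|.
$$

*Proof.* Let $p^*(z)=z^n\,\overline{p(1/\bar z)}$. This polynomial lies in $\mathcal P_d$, has norm $1$, and equals $z^n\bar p$ on $\mathbb T$. By (1), the polynomial
$$
H=p^*\,(pq_\nu-p_\nu q)
$$
has norm $\|Tq\|$. It has degree at most $3n$ and vanishes at $0$. Cauchy–Schwarz applied to $H(z)/z$ gives
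$$
|H(z)|\le\sqrt{3n}\,|z|\,\|Tq\|\qquad(|z|\le1).
$$

Apply Lemma 2 to $z^{n-1}\cdot p^*\cdot p\cdot p_\nu$ with $m=4n-1$. On the resulting circle $|z|=r$ we have $|p^*pp_\nu|\ge6^{1-4n}r^{1-n}$. So $p$ has no zero on this circle, and there the quotient $R=q/p$ satisfies
$$
|R(\nu z)-R(z)|=\frac{|H(z)|}{|p^*(z)\,p(z)\,p(\nu z)|}\le r^n\eta,\qquad \eta=\sqrt{3n}\;6^{4n-1}\|Tq\|.
$$
Telescoping gives $|R(r\nu^j)-R(r)|\le nr^n\eta$ for $0\le j\le n$. For the polynomial $h=q-R(r)p\in\mathcal P_d$, this says
$$
|h(r\nu^j)|\le nr^n\eta\,|p(r\nu^j)|\qquad(0\le j\le n).
$$
Square, average over $j$, and use discrete Parseval. Since $r\le1$,
$$
r^n\|h\|\le\|h(r\,\cdot)\|\le nr^n\eta\,\|p(r\,\cdot)\|\le nr^n\eta .
$$
Thus $\operatorname{dist}(q,\mathbb Cp)\le\|h\|\le n\eta$. ∎

*Proof of Theorem 1.* For $t>0$, replacing $(p,\xi)$ by $(tp,t^2\xi)$ multiplies $S$ by $t^2$ and $s$ by $t$. So we may assume $\|p\|=1$. By (2), the minimality of $q$, and $Tp=0$,
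$$
\|Tq\|\le\|Sq\|+\delta\le\|Sp\|+\delta\le2\delta. \tag{3}
$$
Since $p$ and $q$ are unit vectors,
$$
\rho(p,q)^2=2-2|\langle p,q\rangle|\le2-2|\langle p,q\rangle|^2=2\operatorname{dist}(q,\mathbb Cp)^2.
$$
Discrete Parseval gives $|\mu-1|\le\varepsilon$, so $|s-1|\le|s^2-1|\le\varepsilon$. Combining these estimates with Lemma 3,
$$
\rho(p,sq)\le|s-1|+\rho(p,q)\le\Big(1+2\sqrt6\,(2+\sqrt2)\,n\sqrt{nd}\;6^{4n-1}\Big)\varepsilon .
$$
As $2\sqrt6\,(2+\sqrt2)<17$, the right side is at most $18nd\,6^{4n-1}\varepsilon=K_d\,\varepsilon$. ∎

## 4. Theorem 1 implies Theorem A

We only need to compare constants. First, $\beta\le4^{-d}$. For $d=2$ we have $\beta=1/16$. For $d\ge3$ we have $\sigma\le\sin(\pi/9)<\frac12$ and $d(d-1)/2\ge d$, so $\beta\le2^{-d}\cdot2^{-d}$.

Next, $C\ge2\beta^{-2}>1$. The first summand in $B$ is nonnegative by Bernoulli's inequality. In the second, $(C^d-1)/(C-1)\ge C^n\ge2\beta^{-2n}$. Hence
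$$
B\ge d^2\beta^{-(2d-1)}\ge d^2\,4^{d(2d-1)}\ge d^2\,4096^{\,n}, \tag{4}
$$
where the last step uses $d(2d-1)-6n=(2d-3)(d-2)\ge0$. On the other hand, $3n\le3^n$ gives
$$
K_d=3nd\cdot1296^{\,n}\le d\cdot3888^{\,n}\le B/d .
$$
This proves Theorem A. ∎

The first inequality in (4) also shows that $B\ge\exp\big((3+o(1))\,d^3\log d\big)$.

**Remark (the restatement in [1]).** The last theorem of [1] restates Theorem A with somewhat different constants. Keeping only its second summand in the same way shows that its constant is at least
$$
(d-\tfrac12)\,d^{3/4}\beta^{-(2d-1)}\ge d\cdot4096^{\,n}\ge K_d.
$$
So that version follows too.

**Remark (polynomial time).** Like the kernel method of [1], our reconstruction computes one singular vector. It can also be replaced by a finite exact computation.

For each $k\in\{0,\dots,n\}$, minimize $\|Sf\|$ over those $f\in\mathcal P_d$ whose coefficient of $z^k$ is $1$. This is a linear least squares problem. Take the solution with the smallest residual among the $d$ problems, and normalize it to obtain $q$. Computing $sq$ in this way takes $O(d^4)$ arithmetic operations and comparisons, and one square root.

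Each solution has norm at least $1$, and a unit vector $p$ has a coefficient of modulus at least $d^{-1/2}$. Hence $\|Sq\|\le\sqrt d\,\|Sp\|$, and (3) holds with $2\sqrt d\,\delta$ in place of $2\delta$. The error constant becomes $\sqrt d\,K_d$, which is still less than $B$.

## 5. Exponential growth is unavoidable

The following example uses a standard source of instability, a signal made of two almost disjoint bumps (compare [11]). It applies even when the noise is required to be arbitrarily small.

**Proposition 4.** *Fix $d\ge2$ and $\tau>0$. Suppose that some map $y\mapsto\tilde p$ satisfies $\rho(p,\tilde p)\le K\varepsilon/\|p\|$ whenever $p\neq0$ and $\varepsilon\le\tau\|p\|^2$. Then*
$$
K\ge\frac{2^{d-1}}{16e^\pi d}.
$$

*Proof.* Let $u=(1+z)^n$ and $v=(1-z)^n$, and for real $t$ put
$$
P_t=e^{it}u+e^{-it}v=(u+v)\cos t+i(u-v)\sin t .
$$
The polynomial $u+v$ is even and $u-v$ is odd, so they are orthogonal. Both equal $2^n$ at $z=1$, so both have norm at least $2^n/\sqrt d$. Therefore
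$$
\|P_0\|\,\rho(P_0,P_t)\ge\frac{4^n}{d}\,|\sin t|. \tag{5}
$$

Each measurement has the form $|\ell(\cdot)|^2$, where $\ell(f)=f(\zeta)-\gamma f(\nu\zeta)$ with $\zeta\in\mathbb T$ and $\gamma\in\{0,1,i\}$. For $z,w\in\{\zeta,\nu\zeta\}$,
$$
|u(z)v(w)|=|(1-zw)+(z-w)|^n\le(2+2\pi/d)^n\le e^\pi2^n .
$$
Thus $|\ell(u)\ell(v)|\le4e^\pi2^n$, and
$$
\big||\ell(P_t)|^2-|\ell(P_0)|^2\big|
=\Big|2\operatorname{Re}\big((e^{2it}-1)\,\ell(u)\overline{\ell(v)}\big)\Big|
\le16e^\pi2^n|\sin t|. \tag{6}
$$

On the noiseless input $\mathcal A(P_t)$, the map must return $P_t$ up to phase. For small $t\ne0$, the same input is admissible noisy data for $P_0$, with $\varepsilon$ bounded by (6). The assumed error bound and (5) give $4^n/d\le16e^\pi2^nK$. ∎

By Theorem 1 and Proposition 4, the best possible constant for these measurements is $e^{\Theta(d)}$. We have not tried to optimize the base.
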